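\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Diffmu}{\mathcal{D}_{\mu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\transpose}{\mathrm{T}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Epiconjugate points by integration by parts]{Epiconjugate points in the volumorphism group\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the singularities of the exponential map on the volumorphism group $\Diffmu(M)$ of a compact Riemannian manifold $M$ without boundary. Preston~\cite{wkb} showed that in dimension three many of them can be located by solving an ordinary differential equation at a single point of $M$. We give an elementary proof of his theorem. It consists of one integration by parts in time, applied to one explicit family of test fields, and it ends by writing down a vector field that the differential of the exponential map misses.

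Arnold~\cite{a} identified the motions of an ideal fluid with the geodesics of the $L^2$ metric on $\Diffmu(M)$, and Ebin and Marsden~\cite{ema} proved that this metric has a smooth exponential map in Sobolev topologies. The first conjugate points were found by Misio{\l}ek~\cite{m1,m2}. In infinite dimensions one must distinguish, following Grossman~\cite{g}, between monoconjugate points, where the differential of the exponential map has a kernel, and epiconjugate points, where it is not onto. Ebin, Misio{\l}ek and Preston~\cite{emp} proved that the differential is Fredholm of index zero on closed surfaces, and that this can fail in three dimensions. Preston~\cite{p} then located the first conjugate point along any three-dimensional flow by means of the index form.

The criterion of \cite{wkb} reaches beyond the first conjugate point. Let $\eta$ be a smooth geodesic with initial vorticity $\omega_o$, and put $\Lambda=D\eta^{\transpose}D\eta$. Fix a point $x_o$ and a unit vector $\xi_o\in T_{x_o}M$, and let $\pi$ be the orthogonal projection onto $\xi_o^{\perp}$. The criterion says that $\eta(a)$ is epiconjugate to the identity, in the $L^2$ sense, whenever
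\begin{equation}\label{threedim}
\frac{d}{dt}\big(\pi\Lambda(t,x_o)\dot\gamma\big)+\langle\omega_o(x_o),\xi_o\rangle\,\xi_o\times\dot\gamma=0,
\qquad \langle\gamma,\xi_o\rangle\equiv0,
\end{equation}
has a nonzero solution that vanishes at $t=0$ and $t=a$. This is the main theorem of that paper, which uses it to produce whole intervals of epiconjugate points.

The only earlier proof we know is the original one. It rests on the WKB approximation of the linearized Euler equation, developed by Lifschitz and Hameiri~\cite{lh} and Friedlander and Vishik~\cite{fv}, and on the $L^2$ remainder estimate of \cite{lh}. The approximation is carried over to the Jacobi equation. An amplitude is then concentrated near $x_o$, and a wavelength is chosen small in terms of that amplitude, so as to obtain Jacobi fields that nearly vanish at $t=a$. A case distinction using Grossman's theorem, that monoconjugate points are epiconjugate, finishes the argument.

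We use none of these steps. Instead of constructing special Jacobi fields, we pair an \emph{arbitrary} Jacobi field with a test field that vanishes exactly at $t=0$ and $t=a$. The test field is essentially $\gamma(t)$ times a function supported in a small box that is thin in the direction $\xi_o$. The pairing shows that the endpoint of every left-translated Jacobi field starting from zero has exponentially decaying coefficients along a fixed orthonormal sequence $e_k$. So $\sum e_k/k$ is not such an endpoint. There is one small parameter, every error is bounded pointwise, and no estimate for the pressure is needed. Section~\ref{background} derives the Jacobi equation, Section~\ref{mainsection} proves the theorem in all dimensions, and Section~\ref{rangesection} notes that the same argument gives a range of infinite codimension.

The ingredients have precedents. Divergence-free fields concentrated near a point were used by Rouchon~\cite{r} to find negative curvature and by Preston~\cite{p} in the index form. Anisotropic cutoffs also appear in \cite{wkb}, and disjointly supported variations are discussed in \cite{p2}. Absorbing the longitudinal part of an error into a gradient is standard in WKB analysis; see for instance \cite{vv}. The integration by parts is the classical Green identity for the Jacobi equation. Our contribution is to combine these into a direct obstruction to surjectivity, so that no approximate solution has to be compared with an exact one.

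\section{Background}\label{background}

Let $M$ have dimension $n\ge2$ and Riemannian volume form $\mu$. We write $\langle\cdot,\cdot\rangle$ for the metric on $M$, and $(\cdot,\cdot)$ and $\lVert\cdot\rVert$ for the $L^2$ inner product and norm of vector fields. Let $H$ be the $L^2$ closure of the smooth divergence-free fields, and let $P$ be the orthogonal projection onto $H$. By the divergence theorem, gradients are orthogonal to $H$.

A geodesic $\eta$ in $\Diffmu(M)$ starting at the identity is the flow of a solution of the Euler equation:
\begin{equation}\label{euler}
\dot\eta=u\circ\eta,\qquad \partial_tu+\nabla_uu=-\nabla p,\qquad \diver u=0,\qquad u(0)=u_o.
\end{equation}
Fix a smooth geodesic on $[0,a]$, where $a>0$. We quote one result, which is what makes the differential of the exponential map meaningful. By Ebin and Marsden~\cite{ema}, if $v$ is smooth and divergence-free and $|\sigma|$ is small, then the geodesic $\eta_\sigma$ with initial velocity $u_o+\sigma v$ exists on $[0,a]$ and is smooth in $(\sigma,t,x)$. The differential is given by
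\[
E(a)v=(d\exp_{\id})_{au_o}v=a^{-1}\,\partial_\sigma\big|_{\sigma=0}\,\eta_\sigma(a).
\]

\begin{defn}[\cite{wkb}]
Let $\widetilde E(a)\colon H\to\{z\circ\eta(a): z\in H\}$ be the $L^2$-continuous extension of $E(a)$. The point $\eta(a)$ is \emph{weakly epiconjugate} to the identity if $\widetilde E(a)$ is not surjective.
\end{defn}

Define endomorphisms $\Lambda(t,x)$ and $\Omega(x)$ of $T_xM$ by
\[
\Lambda=D\eta^{\transpose}D\eta,\qquad \langle\Omega X,Y\rangle=du_o^{\flat}(X,Y).
\]
Thus $\Lambda$ is symmetric and positive definite with $\Lambda(0)=I$, while $\Omega$ is antisymmetric and independent of $t$. If $n=3$, then $\Omega X=\omega_o\times X$ with $\omega_o=\curl u_o$.

The next proposition is the well-known left-translated Jacobi equation \cite{emp,p}, integrated once in time. It also shows that $\widetilde E(a)$ exists. We include the derivation to keep the paper self-contained.

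\begin{proposition}\label{jacobiprop}
For each $v\in H$ there is a unique $w\in C^1([0,a];H)$ with
\begin{equation}\label{jacobi}
P(\Lambda\dot w+\Omega w)=v,\qquad w(0)=0,
\end{equation}
and $\widetilde E(a)v=a^{-1}D\eta(a)\,w(a)$.
\end{proposition}

\begin{proof}
On $H$, the operator $P\Lambda(t)$ is bounded, symmetric, uniformly positive and norm-continuous in $t$, and $P\Omega$ is bounded. So \eqref{jacobi} is a linear ordinary differential equation in $H$. It has a unique solution, and $v\mapsto w(a)$ is bounded. It remains to check the formula for smooth $v$.

Write $\eta_\sigma=\eta\circ\zeta_\sigma$ and put $w=\partial_\sigma\zeta_\sigma$, all $\sigma$-derivatives being taken at $0$. Then $w(0)=0$ and $\partial_\sigma\eta_\sigma=D\eta\,w$, and $\diver w=0$ because $\zeta_\sigma$ preserves $\mu$. Let $u_\sigma$ be the velocity field of $\eta_\sigma$. The chain rule gives $(u_\sigma-u)\circ\eta_\sigma=D\eta(\dot\zeta_\sigma)$, so $(\partial_\sigma u_\sigma)\circ\eta=D\eta\,\dot w$.

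The Euler equation reads $(\partial_t+\mathcal L_u)u^\flat=d(\tfrac12|u|^2-p)$. Integrating it along each flow $\eta_\sigma$ gives Kelvin's theorem,
\[
\zeta_\sigma^*\eta^*u_\sigma^\flat=u_o^\flat+\sigma v^\flat+dq_\sigma
\]
for some smooth functions $q_\sigma$. The $\sigma$-derivative of the left side is $(\Lambda\dot w)^\flat+\mathcal L_w(\eta^*u^\flat)$. Since $d(\eta^*u^\flat)=du_o^\flat$, Cartan's formula shows that the last term is $(\Omega w)^\flat$ plus an exact form. Hence $\Lambda\dot w+\Omega w-v$ is a gradient, and $w$ solves \eqref{jacobi}.
\end{proof}

Push-forward by $\eta(a)$ maps $H$ isomorphically onto itself, so $y\mapsto D\eta(a)y$ is an isomorphism from $H$ onto the target of $\widetilde E(a)$. To prove that $\eta(a)$ is weakly epiconjugate, it therefore suffices to find $y\in H$ that is not the endpoint $w(a)$ of any solution of \eqref{jacobi}.

\section{Detecting epiconjugate points}\label{mainsection}

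We begin with the integration by parts.

\begin{proposition}\label{green}
If $w$ solves \eqref{jacobi} and $\phi\in C^1([0,a];H)$ satisfies $\phi(0)=\phi(a)=0$, then
\[
\int_0^a(\Lambda\dot\phi+\Omega\phi,\dot w)\,dt=0.
\]
\end{proposition}

\begin{proof}
Integrate the second term by parts, and use $\Lambda^{\transpose}=\Lambda$ and $\Omega^{\transpose}=-\Omega$. Since $\dot\phi\in H$, the integral becomes
\[
\int_0^a(\dot\phi,\Lambda\dot w+\Omega w)\,dt=\int_0^a(\dot\phi,v)\,dt=0.\qedhere
\]
\end{proof}

We can now prove Preston's theorem \cite[Theorem 3.4]{wkb}, together with its extension to all dimensions \cite[Remark 3.5]{wkb} (numbered as in the arXiv version). If $n=3$ and $X\perp\xi_o$, then $\pi(\omega_o\times X)=\langle\omega_o,\xi_o\rangle\,\xi_o\times X$, so equation \eqref{ode} below is exactly \eqref{threedim}.

\begin{theorem}\label{main}
Let $\eta$ be a smooth geodesic in $\Diffmu(M)$, defined on $[0,a]$, with $\eta(0)=\id$. Let $\xi_o\in T_{x_o}M$ be a unit vector, and let $\pi$ be the orthogonal projection onto $\xi_o^\perp$. Suppose that
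\begin{equation}\label{ode}
\frac{d}{dt}\big(\pi\Lambda(t,x_o)\dot\gamma\big)+\pi\Omega(x_o)\dot\gamma=0,\qquad\langle\gamma,\xi_o\rangle\equiv0,
\end{equation}
has a solution $\gamma\not\equiv0$ with $\gamma(0)=\gamma(a)=0$. Then $\eta(a)$ is weakly epiconjugate to the identity.
\end{theorem}

\begin{proof}
Since $\pi\Lambda$ is invertible on $\xi_o^\perp$, solutions of \eqref{ode} are determined by their initial data, so $\dot\gamma(0)\ne0$. Integrating \eqref{ode} once gives
\begin{equation}\label{integrated}
\Lambda(t,x_o)\dot\gamma(t)+\Omega(x_o)\gamma(t)=\dot\gamma(0)+c(t)\xi_o
\end{equation}
for some continuous real function $c$.

Choose coordinates centered at $x_o$ and orthonormal there, with $\partial_1=\xi_o$ at $x_o$. Write $\mu=\rho\,dx$, so that $\rho(x_o)=1$. We identify vectors with their components, so $\gamma=(0,\gamma_2,\dots,\gamma_n)$. Fix a nonzero $\psi\in C_c^\infty((1,2)^n)$, and for small $\delta>0$ put
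\[
h(x)=\delta^2\,\psi\Big(\frac{x_1}{\delta^2},\frac{x_2}{\delta},\dots,\frac{x_n}{\delta}\Big),\qquad
\phi(t)=\frac1\rho\sum_{j=2}^n\gamma_j(t)\big((\partial_1h)\,\partial_j-(\partial_jh)\,\partial_1\big).
\]
Both are supported in the box $Q_\delta=(\delta^2,2\delta^2)\times(\delta,2\delta)^{n-1}$, whose coordinate volume is $\delta^{n+1}$. The field $\phi(t)$ is divergence-free because $\partial_j\partial_1h=\partial_1\partial_jh$, and $\phi(0)=\phi(a)=0$.

Below, $O(\delta)$ denotes a pointwise bound on $Q_\delta$, and all constants are independent of $t$ and $\delta$. The function $f=\partial_1h$ is bounded, while $\partial_jh=O(\delta)$ for $j\ge2$. The metric, $\rho$, $\Lambda$ and $\Omega$ differ from their values at $x_o$ by $O(\delta)$. Hence
\[
\nabla h=f\xi_o+O(\delta),\qquad\phi=f\gamma+O(\delta),\qquad\dot\phi=f\dot\gamma+O(\delta).
\]
Multiplying \eqref{integrated} by $f$ therefore gives
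\begin{equation}\label{residual}
\Lambda\dot\phi+\Omega\phi=\dot\phi(0)+c(t)\nabla h+r(t),
\end{equation}
where $r(t)$ is supported in $Q_\delta$ and is $O(\delta)$. Now $\int f^2\,dx=\delta^{n+1}\int(\partial_1\psi)^2$, where the last integral is positive, and $\dot\gamma(0)\neq0$. So for small $\delta$ the norm $\lVert\dot\phi(0)\rVert$ is comparable to $\delta^{(n+1)/2}$, and
\[
\lVert r(t)\rVert\le C\delta\,\lVert\dot\phi(0)\rVert.
\]

Let $w$ be any solution of \eqref{jacobi}, and insert \eqref{residual} into Proposition~\ref{green}. The gradient is orthogonal to $\dot w$, and $w(0)=0$, so
\begin{equation}\label{key}
\big|\big(\dot\phi(0),w(a)\big)\big|=\Big|\int_0^a(r,\dot w)\,dt\Big|\le C\delta\,\lVert\dot\phi(0)\rVert\int_0^a\lVert\dot w\rVert\,dt.
\end{equation}
For all large $k$, say $k\ge k_o$, let $e_k\in H$ be the field $\dot\phi(0)/\lVert\dot\phi(0)\rVert$ obtained with $\delta=2^{-k}$. The boxes $Q_{2^{-k}}$ are disjoint, so the $e_k$ are orthonormal. By \eqref{key}, every solution of \eqref{jacobi} satisfies
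\begin{equation}\label{decay}
\sup_{k\ge k_o}\,2^k\,\big|\big(e_k,w(a)\big)\big|<\infty.
\end{equation}
The field $y=\sum_{k\ge k_o}e_k/k$ lies in $H$ and has $(e_k,y)=1/k$, so it is not of the form $w(a)$. Thus $\widetilde E(a)$ is not surjective.
\end{proof}

\begin{rem}
The projection $\pi$ in \eqref{ode} is accounted for by the shape of the box. Because $Q_\delta$ is thin in the direction $\xi_o$, the field $f\xi_o$ is nearly a gradient, while $f\gamma$ is nearly divergence-free for $\gamma\perp\xi_o$. This is the role played by the oscillating phase in \cite{wkb}.
\end{rem}

\section{The range at an epiconjugate point}\label{rangesection}

The obstruction \eqref{decay} excludes many fields at once.

\begin{corollary}\label{codim}
Under the hypotheses of Theorem~\ref{main}, the range of $\widetilde E(a)$ has infinite algebraic codimension. In particular, $\widetilde E(a)$ is not Fredholm.
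\end{corollary}

\begin{proof}
Put $y_m=\sum_{k\ge k_o}k^{-m}e_k\in H$ for $m=1,2,\dots$. The coefficients of a nontrivial finite linear combination of the $y_m$ are asymptotic to a nonzero multiple of a power of $k$, so the combination violates \eqref{decay}. Hence the fields $D\eta(a)y_m$ are linearly independent modulo the range.
\end{proof}

We close by applying this to an example from \cite{wkb}.

\begin{exmp}
Let $n=3$, and let $u_o$ be a Killing field with $\omega_o\not\equiv0$. Its flow is a geodesic \cite{m1} with $\Lambda\equiv I$. If $b=\langle\omega_o(x_o),\xi_o\rangle>0$, then the nonconstant solutions of \eqref{threedim} traverse circles with period $2\pi/b$. As $x_o$ and $\xi_o$ vary, $b$ takes every value in $(0,\max|\omega_o|]$. So for every $a\ge2\pi/\max|\omega_o|$, the point $\eta(a)$ is weakly epiconjugate to the identity, and the range of $\widetilde E(a)$ has infinite codimension.
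\end{exmp}

\end{document}
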